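\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\mm}{\mathsf{m}}
\def\a{\alpha}
\def\g{\gamma}
\def\e{\varepsilon}
\def\s{\sigma}
\def\t{\tau}

\title{The full degree sequence of a preferential attachment graph\\ with deletion of oldest edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Johansson's preferential attachment process, each step either adds a vertex with $m$ edges, with probability $p>1/2$, or deletes the $m$ oldest edges. The limiting proportions of vertices of fixed degree are known to decay exponentially for $p<p_0\approx0.83$ and polynomially for $p>p_0$. We find the limit law of the number of vertices of degree $k$ for every $p$ and every $k=k(n)$. It is Gaussian for fixed $k$, and Poisson in total variation as soon as $k\to\infty$. We give sharp asymptotics for the limiting proportions, which at $p_0$ decay as a stretched exponential. We also prove limit theorems for the maximum degree, which is of order $\ln n$ below $p_0$, of order $\ln^2n$ at $p_0$, and polynomial above $p_0$.
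\end{abstract}

\section{Introduction}

Preferential attachment was proposed by Barab\'asi and Albert \cite{ba} to explain the power laws seen in large networks, and the degrees in the basic model are well understood. The power law was proved in \cite{brst}. The number of vertices of fixed degree is asymptotically normal \cite{rs}. For trees, Brightwell and Luczak \cite{bl} proved concentration for degrees that grow with the graph, and M\'ori \cite{mori} found the asymptotics of the maximum degree.

Deleting edges as the graph grows can destroy the power law. For random deletions see Wu, Dong, Liu and Cai \cite{wdlc} and Deijfen and Lindholm \cite{dl}. Gong and Samorodnitsky \cite{gs} recently obtained sharp tails in a model of this kind, with a stretched exponential at the critical point. The same three phases occur in a duplication model of Th\"ornblad \cite{th}, whose maximum degree was bounded by Backhausz and M\'ori \cite{bm}. In these models the limiting proportions satisfy a three-term recurrence. That approach is not available when edges are deleted by age, since the future of a vertex then depends on the ages of all its edges.

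We study the model of Johansson \cite{joh}, which has parameters $m\ge1$ and $1/2<p<1$. With probability $p$ a new vertex attaches $m$ edges preferentially, and otherwise the $m$ oldest edges are removed. The process $(G_n)$ starts from a fixed graph, and $\mathcal D$ is the event that it ever runs out of edges. Let $X_k(n)$ be the number of vertices of degree $k$ in $G_n$, and put
\[
\g=\frac p{1-p},\qquad L=\ln\g,\qquad \a=\frac{pL}{4p-2}.
\]
Then $\a$ increases with $p$ and equals $1$ at $p_0\approx0.83113$. The main theorem of \cite{joh} says that $X_k(n)/n$ converges in probability to a constant $x_k$ for each fixed $k$, that $x_k=\a^{k(1+o(1))}$ if $p<p_0$, and that $x_k$ follows a power law if $p>p_0$. It does not cover the tail at $p_0$, degrees that grow with $n$, the law of the fluctuations, or the maximum degree. We know of no later work on these questions for this model, and we answer all four.

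Our first theorem gives the tail of $(x_k)$. The positive constants $\eta$ and $c_*$ are given explicitly in Section \ref{confun}. For $p>p_0$ only the closed form of $c_*$ is new.

\begin{theorem}\label{tail}
As $k\to\infty$,
\[
x_k\sim\begin{cases}
c_*\,\a^k k^{-\eta-1},&p<p_0,\\
c_*\,k^{-3/4}e^{-\sqrt{2Lk}},&p=p_0,\\
c_*\,k^{-\eta-1},&p>p_0.
\end{cases}
\]
\end{theorem}

The second theorem is the main result. For a nonempty set $A\subseteq\{0,1,\dots\}$ let $X_A(n)=\sum_{k\in A}X_k(n)$ and $x_A=\sum_{k\in A}x_k$. Call a sequence of such sets $A=A_n$ \emph{sparse} if $\min A\to\infty$ and, in the case $p>p_0$, also $\sum_{k\in A}1/k\to0$. Thus $\{k(n)\}$ is sparse whenever $k(n)\to\infty$. We write $Y_n=O_P(y_n)$ if $Y_n/y_n$ is tight.

\begin{theorem}\label{main}
Let $m\ge1$ and $1/2<p<1$, and condition on $\overline{\mathcal D}$.
\begin{enumerate}[(i)]
\item For every sequence $A=A_n$ we have $X_A(n)=nx_A+O_P(1+\sqrt{nx_A})$.
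\item If $A$ is sparse, then $\dtv(X_A(n),\Po(nx_A))\to0$.
\item For each fixed $k\ge0$ there is $s_k>0$ such that $(X_k(n)-nx_k)/\sqrt n$ converges in distribution to $N(0,s_k^2)$.
\end{enumerate}
In particular, for any $k=k(n)$, $X_k(n)/(nx_k)\to1$ in probability if and only if $nx_k\to\infty$.
\end{theorem}

The third theorem concerns the maximum degree $\Delta_n$ of $G_n$.

\begin{theorem}\label{max}
Condition on $\overline{\mathcal D}$.
\begin{enumerate}[(i)]
\item If $p<p_0$, then $\PP(\Delta_n<k)=\exp\{-\frac{c_*}{1-\a}n\a^kk^{-\eta-1}\}+o(1)$ uniformly in $k\ge1$. Hence
\[
\Delta_n=\frac{\ln n-(\eta+1)\ln\ln n}{\ln(1/\a)}+O_P(1).
\]
\item If $p=p_0$, then for every real $y$,
\[
\PP\left(\sqrt{2L\Delta_n}\le\ln n-\tfrac12\ln\ln n+y\right)\to\exp\{-c_*(8/L)^{1/4}e^{-y}\}.
\]
\item If $p>p_0$, then $\Delta_n/n^{1/\eta}$ converges almost surely to a random variable in $(0,\infty)$.
\end{enumerate}
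If $p>p_0$, then almost surely one vertex is the unique vertex of maximum degree for all large $n$. If $p\le p_0$, then almost surely every vertex eventually becomes isolated.
\end{theorem}

\subsection{Proof outline}

We take two ideas from \cite{joh}. The first is to fix the order of insertions and deletions and work in a master graph with independent choices (Section \ref{model}). The second is to view the edges at a vertex as a branching process. The coupling in \cite{joh} has an additive error larger than $n^{-1/2}$ per vertex, whereas we must estimate probabilities as small as $1/n$.

In Section \ref{branch} we therefore use a discrete branching process which follows the actual insertions and deletions and can still be solved exactly. In Section \ref{dist} we compare it with the graph through a likelihood ratio. The resulting errors are small when the event under study is rare, and they are all controlled by one quantity $\Lambda$. In Section \ref{seq} we show that $\Lambda$ also controls the dependence between vertices, and prove Theorems \ref{tail} and \ref{main}. Theorem \ref{max} is proved in Section \ref{maxsec}.

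\section{The model}\label{model}

The graph $G_t$ has vertices $1,\dots,\nu_t$. Each of the vertices $1_t,\dots,\nu_t$ owns $m$ edges to smaller vertices, and there are no other edges. We start from a fixed graph $H$ of this form, with parameters $1_H\le\nu_H$, at time $1_H+\nu_H$. At each step, with probability $p$ we add vertex $\nu_t+1$, whose $m$ edges choose their endpoints independently with probability proportional to degree in $G_t$. Otherwise we delete the edges owned by $1_t$ and increase $1_t$ by one. Thus $1_t+\nu_t=t$. The degree of $v$ in $G_t$ is $d(t,v)$.

Let $\s$ be the infinite sequence of step types. The event $\overline{\mathcal D}$ says that $1_t\le\nu_t$ for all $t$. It depends only on $\s$ and has positive probability. We write $\E^*$ for the average over $\s$ given $\overline{\mathcal D}$.

For $w>\nu_H$ let $a_w$ be the value of $1_t$ when $w$ is added, and set $a_w=1$ for $w\le\nu_H$. Define
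\[
b_w=\frac1{2(w-a_w)}\quad(w>\nu_H),\qquad
\e_u=\sup_{w\ge u}\left(\frac wu\right)^{1/4}\frac{1+|a_w-w/\g|}{w}\quad(u\ge1).
\]
Note that $\e_u\ge1/u$ and that $u^{1/4}\e_u$ is nonincreasing.

\begin{lemma}\label{env}
$\E^*\e_u=O(u^{-1/2})$.
\end{lemma}
\begin{proof}
Without the conditioning, the increments of $(a_w)_{w>\nu_H}$ are independent geometric variables of mean $1/\g$. By Doob's $L^2$ inequality, the range $2^ju\le w<2^{j+1}u$ contributes $O(2^{-j/4}u^{-1/2})$ to the expectation. Sum over $j$. The conditioning costs a constant factor.
\end{proof}

Call $\s\in\overline{\mathcal D}$ \emph{$K$-regular} if $\e_1\le K$. Given $\overline{\mathcal D}$, this has probability $1-O(1/K)$. Unless stated otherwise, we fix a $K$-regular $\s$, and $\PP$ and $\E$ are conditional on it. Implied constants, and constants called $c$ or $C$, may depend on $m,p,H,K$.

Write $\nu=\nu_n$ and $a=1_n$. Since $a_\nu\le a\le a_{\nu+1}$ and $a+\nu=n$, we have $n/2\le\nu\le n$ and
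\begin{equation}\label{reg}
b_w=\frac{\a}{Lw}(1+O(\e_w))\asymp\frac1w,\qquad a=\frac\nu\g+O(\nu\e_\nu),\qquad \nu=pn+O(\nu\e_\nu).
\end{equation}

\subsection{The master graph}

An edge owned by $w$ consists of two half-edges, both with \emph{label} $w$. The fixed one lies at $w$, and the other is called free. For $w>\nu_H$, a free half-edge $h$ with label $w$ chooses $\phi(h)$ uniformly from the set $\Omega(h)$ of the $m/b_w$ half-edges with labels in $[a_w,w)$. It then lies at the same vertex as $\phi(h)$. These choices are independent, and $G_n$ consists of the edges with labels in $[a,\nu]$. Let $\F_u$ be generated by the choices with labels at most $u$.

Let $\xi_v(w)$ count the half-edges at $v$ with label $w$, and let $D_v(w)=\sum_{a_w\le i<w}\xi_v(i)$ be the degree of $v$ just before $w$ is added. For $w>\max\{v,\nu_H\}$,
\begin{equation}\label{bin}
\xi_v(w)\sim\mathrm{Bin}(m,\,b_wD_v(w)/m)\quad\text{given }\F_{w-1}.
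\end{equation}

\subsection{Constants and functions}\label{confun}

Let $\rho$ be the real solution of $\a\int_0^1e^{-\rho x}dx=1$. It has the sign of $\a-1$. Put $\zeta=e^{-\rho}$ and $\beta=\rho/L$, so that $\rho=\a(1-\zeta)$. For $\a\ne1$ let $\eta=1/|\beta|$. Since $\a\int_0^1e^{-Lx/2}dx=1/(1+\g^{-1/2})<1$, we have $\beta<1/2$. Fix constants $\theta,\theta'$ with
\[
\max\{\beta,0\}<\theta<\theta'<1/2 .
\]
Let $Q=1-\a\zeta$ if $\a>1$, and $Q=(1-\a)^2/(\a(\a\zeta-1))$ if $\a<1$. The constant in Theorem \ref{tail} is
\[
c_*=\begin{cases}
\displaystyle p\eta Q^{-\eta}\sum_{\ell=1}^m\binom m\ell\min\{1,\zeta\}^{m-\ell}|1-\zeta|^\ell\,\frac{\Gamma(\ell+\eta)}{(\ell-1)!},&\a\ne1,\\[3ex]
\displaystyle p\sqrt\pi\,\g^{1/12}(L/2)^{1/4}\sum_{\ell=1}^m\binom m\ell\frac{L^\ell}{(\ell-1)!},&\a=1.
\end{cases}
\]
Define $M(\t)=W(\t)=0$ for $\t<0$, and for $\t\ge0$ let
\begin{equation}\label{MW}
M(\t)=\one_{\t<1}+\a\int_{\t-1}^\t M(x)\,dx,\qquad W(\t)=1+\a\int_0^\t M(x)\,dx .
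\end{equation}
Then $M(\t)=W(\t)-W(\t-1)$. The functions $p(\t)$ and $q(\t)$ of \cite{joh} are $1/W$ and $M/W$. The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{const}
We have $M(\t)\asymp e^{\rho\t}$ on $[0,\infty)$ and $M(\t)=\kappa e^{\rho\t}(1+O(e^{-c\t}))$, where $\kappa=2$ if $\a=1$ and $\kappa=(1-\zeta)/(1-\a\zeta)$ otherwise. The functions $\ln M$ and $\ln W$ are Lipschitz on $[0,1)$ and on $[1,\infty)$. As $\t\to\infty$,
\[
\begin{array}{ll}
(1-\a)^{-1}-W(\t)\sim e^{\rho\t}/(\a\zeta-1),&\a<1,\\
W(\t)=2\t+2/3+o(1),&\a=1,\\
W(\t)\sim e^{\rho\t}/(1-\a\zeta),&\a>1.
\end{array}
\]
\end{lemma}

For numbers $W\ge1$ and $0\le M\le W$, let $G(W,M)$ be the law with mass $1-M/W$ at $0$ and mass $MW^{-2}(1-1/W)^{j-1}$ at $j\ge1$. We call it \emph{modified geometric of scale $W$}. Its mean is $M$, and its generating function at $s$ is
\begin{equation}\label{pgf}
\frac{1+z(W-M)}{1+zW},\qquad z=\frac{1-s}s .
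\end{equation}
Let $g_A(W,M)$ be the probability that a sum of $m$ independent $G(W,M)$ variables lies in $A$. Write $g_k=g_{\{k\}}$ and $g_A(\t)=g_A(W(\t),M(\t))$. The limiting proportions are
\begin{equation}\label{xk}
x_k=pL\int_0^\infty e^{-L\t}g_k(\t)\,d\t>0 .
\end{equation}
We take \eqref{xk} as the definition of $x_k$. No result of \cite{joh} is used in the proofs.

\section{A geometric branching process}\label{branch}

Let $\max\{v,\nu_H\}\le u\le\nu$. The \emph{branching process from $u$} keeps $\xi_v(w)$ for $w\le u$ and then replaces \eqref{bin} by the following rule. At step $w$, each half-edge at $v$ with label in $[a_w,w)$ independently produces a \emph{batch} of children with label $w$. The size of a batch has generating function $1/(1+b_w(1-s))$. We use $\widetilde\PP$ and $\widetilde\E$ for this process, and $d(n,v)$ still counts the half-edges with labels in $[a,\nu]$.

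For $i\le u$ define, by downward recursion in $u$,
\begin{equation}\label{rec}
M_{i,u}=\one_{i\ge a}+\sum_{u<w\le\nu,\ a_w\le i}b_wM_w,\qquad M_u=M_{u,u},\qquad W_u=1+\sum_{u<w\le\nu}b_wM_w .
\end{equation}
The next lemma is a discrete form of the geometric law for splitting trees; see Lambert \cite{lam} and, for time-dependent rates, Lambert and Stadler \cite{ls}.

\begin{lemma}\label{exact}
In the branching process from $u$, a half-edge with label $i\le u$ and its new descendants contribute a $G(W_u,M_{i,u})$ variable to $d(n,v)$. A batch at step $w$ and its descendants contribute a $G(W_{w-1},b_wM_w)$ variable.
\end{lemma}
\begin{proof}
The first claim is clear for $u=\nu$. Suppose it holds for $u$. By \eqref{pgf}, the contribution of a batch at step $u$ has generating function
\[
\left(1+\frac{b_uzM_u}{1+zW_u}\right)^{-1}=\frac{1+zW_u}{1+zW_{u-1}},
\]
which is the second claim. Now start from $u-1$. If $i<a_u$, both the contribution and $M_{i,u-1}$ vanish. Otherwise we multiply the last display by $(1+z(W_u-M_{i,u}))/(1+zW_u)$ and use $W_u-M_{i,u}=W_{u-1}-M_{i,u-1}$.
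\end{proof}

In particular, the process from $v>\nu_H$ has $\widetilde\PP(d(n,v)\in A)=g_A(W_v,M_v)$. To estimate the parameters, put
\[
\t_u=\log_\g(\nu/u),\qquad \overline M_u=M(\t_u)+\one_{u\ge a}-\one_{u>\nu/\g}.
\]
Let $J$ be the set of labels at which the two indicators differ. By \eqref{reg}, it consists of $O(\nu\e_\nu)$ labels next to $\nu/\g$. The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{par}
There is a constant $u_0$ such that for $u_0\le u\le\nu$,
\[
M_u=(1+O(\e_u))\overline M_u\asymp(\nu/u)^\beta,\qquad W_u=(1+O(\e_u))W(\t_u)\asymp W(\t_u).
\]
For all $\nu_H\le u\le\nu$ we have $W_u=O((\nu/u)^\theta)$, and $W_u=O((\nu/u)^\beta)$ if $\a>1$.
\end{lemma}

\begin{lemma}\label{comp}
Let $\max\{v,\nu_H\}\le u<\nu$, and condition on $\F_u$.
\begin{enumerate}[(i)]
\item $\E d(n,v)=\widetilde\E d(n,v)$, and $\E s^{d(n,v)}\le\widetilde\E s^{d(n,v)}$ for all $s>0$. In both processes, $e^{d(n,v)/2W_u}$ has mean at most $2^{D_v(u+1)}$.
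\item Let $v'\le u$ be another vertex, and $D=D_v(u+1)+D_{v'}(u+1)$. The joint law of $\xi_v,\xi_{v'}$ is within $O(D^2/u)$ in total variation of that of two independent branching processes from $u$. The same holds for $\xi_v$ alone, with $D=D_v(u+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider a step with $D_v(w)=d$ and $b_w=b$. Under both rules $\xi_v(w)$ has mean $bd$, so the means of $d(n,v)$ agree. For $f>0$,
\[
(1+bd(f-1)/m)^m\le e^{bd(f-1)}\le(1-b(f-1))_+^{-d}.
\]
Hence $f^{\xi_v(w)}$ has the smaller mean under \eqref{bin}. The expectation of $s^{d(n,v)}$ in the branching process from $w$ is a product over half-edges, so it depends on $\xi_v(w)$ through a factor of this form. We may therefore replace the steps one at a time, starting with the last. Finally, \eqref{pgf} is at most $2$ at $s=e^{1/2W}$.

(ii) By (i), Jensen's inequality and Lemma \ref{par}, applied at the time just before $w$ is added, $D_v(w)+D_{v'}(w)$ has $L^r$ norm $O_r(D(w/u)^\theta)$. Let $y=b_wD_v(w)$ and $y'=b_wD_{v'}(w)$. Under either rule, $(\xi_v(w),\xi_{v'}(w))$ equals $(1,0)$, $(0,1)$, $(0,0)$ with probabilities $y$, $y'$, $1-y-y'$, up to $O((y+y')^2)$. A stepwise coupling thus fails with probability $O(D^2\sum_{w>u}w^{-2}(w/u)^{2\theta})=O(D^2/u)$.
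\end{proof}

Taking $u=\max\{v,\nu_H\}$, we record that in both processes, for every $r\ge1$,
\begin{equation}\label{mom}
\|D_v(w)\|_r=O_r((w/v)^\theta).
\end{equation}

\section{The degree distribution}\label{dist}

Fix a set $A$. Let $\pi(W)$ be the supremum of $\PP(Y_1+\dots+Y_{m+4}\in A)$ over independent modified geometric variables of scales at most $W$. Some of them may be identically zero. Fix $0<\delta_0\le1/8$, so small that $1-(1-\a)/(1+\delta_0)\le\a^{3/4}$ if $\a<1$. Define
\[
\pi_v=\pi\big((1+\delta_0)W(\log_\g(n/v))\big),\qquad \Lambda=\sum_{v=1}^n\pi_v^{3/2}.
\]
These numbers do not depend on $\s$. As $\pi_v$ is nonincreasing,
\begin{equation}\label{pisum}
\pi_v\le\min\{1,(\Lambda/v)^{2/3}\}\le\sqrt{\Lambda/v},\qquad \sum_{v\le n}v^{-1/2}\pi_v=O(\sqrt\Lambda).
\end{equation}
We will also use that a sum of $r$ independent modified geometric variables of scales at most $W$ equals $k\ge1$ with probability at most
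\begin{equation}\label{local}
2r^2k^{-1}e^{-k/(2rW)}.
\end{equation}
Indeed, some summand must take a value $j\ge k/r$ determined by the others, and it does so with probability at most $(2/j)e^{-j/2W}$.

Call $v$ \emph{tame} if $\sum_{i\le w}\xi_v(i)\le w^{\theta'}$ for all $v\le w\le\nu$. Let $I_v$ indicate that $v$ is tame and $d(n,v)\in A$. From now on $v_0>\nu_H$ is a sufficiently large constant, and implied constants do not depend on $v_0$ or $A$.

\begin{lemma}\label{onev}
For $v_0\le v\le\nu$, the vertex $v$ is tame with probability $1-O(v^{-2})$. Moreover $\E I_v=O(\pi_v)$, and
\begin{align}
\E I_v&=g_A(W_v,M_v)+O(v^{-1}\pi_v^{3/4}+v^{-2}),\label{one1}\\
\E[I_v(\xi_v(w)+b_wD_v(w))]&=O(w^{-1}(w/v)^\theta\pi_v^{3/4}),\qquad v<w\le\nu.\label{one2}
\end{align}
\end{lemma}
\begin{proof}
We use the branching process from $v$, and abbreviate $\xi_w=\xi_v(w)$ and $y_w=b_wD_v(w)$.

Let $w_0=w+1$ and $w_{j+1}=a_{w_j}$, for as long as $w_j>v$. This sequence decreases geometrically by \eqref{reg}, and $\sum_{i\le w}\xi_i=\sum_{j:w_j>v}D_v(w_j)$. By \eqref{mom} this sum has $L^r$ norm $O_r(w^\theta)$. Markov's inequality with large $r$ shows that in both processes $v$ is tame with probability $1-O(v^{-2})$.

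Next we bound the likelihood ratio $R$ of $(\xi_w)_{w\le\nu}$ under $\PP$ with respect to $\widetilde\PP$. A step with $D_v(w)=d\ge1$, $b_w=b$, $y=bd$ and $\xi_w=j$ contributes the factor
\[
\frac{\binom mj(y/m)^j(1-y/m)^{m-j}}{\binom{d+j-1}jb^j(1+b)^{-d-j}}.
\]
The numerator is at most $e^{-y+jy}y^j/j!$ and the denominator is at least $e^{-y-jy}y^j/j!$. For $j\le1$, the numerator is at least $y^j(1-y)$ and the denominator is at most $y^j/(1+y)$. Therefore
\[
1-\sum_w\big(y_w^2+\xi_w(\xi_w-1)\big)\le R\le\exp\Big\{2\sum_w\xi_wy_w\Big\},
\]
with sums over $v<w\le\nu$. If $v$ is tame, summing over dyadic ranges gives $\sum_w\xi_wy_w=O(v^{2\theta'-1})$. In that case
\begin{equation}\label{R}
R=O(1),\qquad |R-1|\le C\sum_w\big(y_w^2+y_w\xi_w+\xi_w(\xi_w-1)\big).
\end{equation}

Let $N_d$ be the total size of $d$ batches at step $w$, and let $(x)_j$ denote a falling factorial. Differentiating the generating function $j$ times gives
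\[
\widetilde\E[(N_d)_jf(N_d)]=b_w^j\,d(d+1)\cdots(d+j-1)\,\widetilde\E f(N_{d+j}+j).
\]
Thus weighting by $(\xi_w)_j$ amounts to weighting by $O(y_w^j)$ and inserting $j$ extra half-edges and $j$ extra batches at step $w$. Their contribution $Y$ is independent of the original process. For $j\le2$, Lemma \ref{exact} shows that $d(n,v)+Y$ is a sum of at most $m+4$ independent modified geometric variables of scales at most $W_v$. By Lemma \ref{par} it lies in $A$ with probability at most $\pi_v$. H\"older's inequality and \eqref{mom} give, for $i+j\le2$,
\[
\widetilde\E\big[y_w^i(\xi_w)_j\one_{d(n,v)\in A}\big]\le C\,\widetilde\E\big[y_w^{i+j}\one_{d(n,v)+Y\in A}\big]\le C\big(w^{-1}(w/v)^\theta\big)^{i+j}\pi_v^{3/4}.
\]
Together with \eqref{R}, the case $i+j=1$ gives \eqref{one2}. The case $i+j=2$ gives \eqref{one1}, because $\sum_{w>v}w^{-2}(w/v)^{2\theta}=O(1/v)$. Finally, $\E I_v=\widetilde\E[RI_v]=O(\pi_v)$.
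\end{proof}

\section{The degree sequence}\label{seq}

\subsection{Proof of Theorem \ref{tail}}

Write $W=W(\t)$ and $q=M(\t)/W$. Splitting by the number $\ell$ of nonzero summands, for $k\ge m$ and $\t>0$ we have
\begin{equation}\label{gk}
g_k(\t)=\left(1-\frac1W\right)^k\sum_{\ell=1}^m\binom m\ell\binom{k-1}{\ell-1}(1-q)^{m-\ell}\left(\frac q{W-1}\right)^\ell .
\end{equation}
The range $\t\le1$ contributes $O(k^m(1-e^{-\a})^k)$ to \eqref{xk}. This is negligible, since $1-e^{-\a}<\min\{1,\a\}$.

\textbf{Case 1: $\a\ne1$.} Substitute $1-1/W=\min\{1,\a\}e^{-y/k}$, so that $dy/d\t=-k\a q/(W-1)$. By Lemma \ref{const}, as $\t\to\infty$,
\[
\frac yk\sim Qe^{-|\rho|\t},\qquad \frac q{W-1}\sim|1-\zeta|\frac yk,\qquad 1-q\to\min\{1,\zeta\}.
\]
Hence $Le^{-L\t}|d\t/dy|\sim\eta(y/Qk)^\eta/y$. Each of these equivalences also holds up to constant factors on all of $\t\ge1$. By dominated convergence, the $\ell$th term of \eqref{gk} contributes to $x_k$ asymptotically
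\[
\min\{1,\a\}^kk^{-\eta-1}\,p\eta Q^{-\eta}\binom m\ell\frac{\min\{1,\zeta\}^{m-\ell}|1-\zeta|^\ell}{(\ell-1)!}\int_0^\infty y^{\ell+\eta-1}e^{-y}\,dy .
\]

\textbf{Case 2: $\a=1$.} We integrate with respect to $W$. By Lemma \ref{const}, $e^{-L\t}d\t\sim\frac12\g^{1/3}e^{-LW/2}dW$ and $q/(W-1)\sim2/W^2$. With $W_*=\sqrt{2k/L}$,
\[
\frac{LW}2+\frac kW=\sqrt{2Lk}+\frac{L(W-W_*)^2}{2W}.
\]
Since $(1-1/W)^k\le e^{-k/W}$, the range $|W-W_*|>k^{0.3}$ is negligible. In the remaining range, $kq/(W-1)\to L$, $q\to0$ and $(1-1/W)^k\sim\g^{-1/4}e^{-k/W}$, all uniformly. The Gaussian integral gives
\[
x_k\sim\frac{pL}2\,\g^{1/12}\sqrt{\frac{2\pi W_*}L}\;\frac{e^{-\sqrt{2Lk}}}k\sum_{\ell=1}^m\binom m\ell\frac{L^\ell}{(\ell-1)!},
\]
which is the stated formula.\qed

\subsection{Proof of Theorem \ref{main} (i), (ii)}

Let $\lambda=nx_A$, $X'=\sum_{v_0\le v\le\nu}I_v$ and $\lambda'=\E X'$. We need three lemmas.

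\begin{lemma}\label{Lam}
$\Lambda=O(\lambda)$ uniformly in $A$. If $A$ is sparse, then $\Lambda=o(\lambda)$.
\end{lemma}
\begin{proof}
Let $k=\min A$. If $k$ is bounded, then $\Lambda\le n=O(\lambda)$, so assume that $k$ is large. For nondecreasing $f\ge0$ we have $\sum_{v\le n}f(\log_\g(n/v))\le nL\int_0^\infty e^{-L\t}f(\t)\,d\t$.

If $\a>1$, this inequality and \eqref{local} give
\[
\sum_v\pi_v\le Cn\sum_{j\in A}\frac1j\int_0^\infty\exp\{-L\t-cje^{-\rho\t}\}\,d\t\le Cn\sum_{j\in A}j^{-\eta-1}=O(\lambda).
\]
Now use $\Lambda\le\pi_1^{1/2}\sum_v\pi_v$ and $\pi_1\le\min\{1,C\sum_{j\in A}1/j\}$.

If $\a\le1$, domination by geometric variables of mean $W$ gives
\[
\pi(W)\le\PP(\mathrm{Bin}(k-1,1/W)\le m+3)\le k^C(1-1/W)^{k-m-4}.
\]
For $\a<1$, the choice of $\delta_0$ yields $\Lambda\le nk^C\a^{9k/8}$. For $\a=1$ it yields
\[
\Lambda\le nk^C\int_0^\infty\exp\Big\{-L\t-\frac{4k}{3W(\t)}\Big\}d\t=n\exp\{-(1+o(1))\sqrt{8Lk/3}\}.
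\]
Both bounds are $o(nx_k)$ by Theorem \ref{tail}.
\end{proof}

\begin{lemma}\label{stein}
$\operatorname{Var}X'=\lambda'+O(\Lambda)$, and $\dtv(X',\Po(\lambda'))=O(\Lambda/\max\{1,\lambda'\})$.
\end{lemma}
\begin{proof}
Suppose that $X'$ is coupled with variables $X^{(v)}$ distributed as $X'$ given $I_v=1$, and put
\[
\Sigma=\sum_v\E I_v\;\E|X'+1-X^{(v)}|.
\]
The Stein--Chen bound \cite[Theorem 1.B]{bhj} states that $\dtv(X',\Po(\lambda'))\le\Sigma/\max\{1,\lambda'\}$. Also $|\operatorname{Var}X'-\lambda'|\le\Sigma$, since $\E X'^2=\sum_v\E I_v\,\E X^{(v)}$. We construct couplings with $\Sigma=O(\Lambda)$.

Let $F_v$ be the set of half-edges at $v$ with labels at most $\nu$, and let $\mathcal T_v$ be the collection of its possible values with $I_v=1$. Below, $h$ ranges over free half-edges with labels in $(\nu_H,\nu]$. For $F\in\mathcal T_v$, the event $F_v=F$ says that for every $h$,
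\[
\phi(h)\in F\iff h\in F.
\]
This is a separate constraint on each choice. Form $\phi^F$ by resampling every choice that violates its constraint, uniformly among the permitted values. Then $\phi^F$ has the law of $\phi$ given $F_v=F$. We take $X^{(v)}=X'(\phi^F)$, where $F$ is drawn independently from the law of $F_v$ given $I_v=1$.

Fix $F\in\mathcal T_v$ and $T\in\mathcal T_u$ with $u\ne v$. Let $f_h$ and $t_h$ be the proportions of $\Omega(h)$ lying in $F$ and in $T$. Let $P_1$ and $P_2$ be the probabilities that $F_u=T$ under $\phi$ and under $\phi^F$, and let $P_{12}$ be the probability of both. If $F\cap T=\emptyset$, these are products over $h$ with the following factors:
\[
\begin{array}{c|ccc}
&P_1&P_2&P_{12}\\\hline
h\in T&t_h&t_h/(1-f_h)&t_h\\
h\in F&1-t_h&1&1-t_h\\
h\notin F\cup T&1-t_h&1-t_h/(1-f_h)&1-t_h/(1-f_h)
\end{array}
\]
Here we used that $\phi(h)\in T$ implies $\phi^F(h)\in T$ when $h\notin F$. Consequently
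\[
\frac{P_{12}}{P_1}=\prod_{h\notin F\cup T}\left(1-\frac{f_ht_h}{(1-f_h)(1-t_h)}\right),\qquad
\frac{P_{12}}{P_2}=\prod_{h\in T}(1-f_h)\prod_{h\in F}(1-t_h).
\]
Tameness gives $f_h,t_h\le1/2$ and $\sum_{h\in T}f_h+\sum_{h\in F}t_h=O(v_0^{2\theta'-1})$. Hence $P_2=O(P_1)$, and
\[
P_1+P_2-2P_{12}\le CP_1\sum_h(\one_{h\in T}+t_h)(\one_{h\in F}+f_h).
\]
This also holds if $F\cap T\ne\emptyset$, since then $P_2=P_{12}=0$ and the sum is at least $1$.

We have $X'+1-X^{(v)}=I_v(\phi)+\sum_{u\ne v}(I_u(\phi)-I_u(\phi^F))$. Multiply the last display by $\PP(F_v=F)$ and sum over $T,F,u,v$. By \eqref{one2},
\[
\Sigma\le\sum_v(\E I_v)^2+C\sum_{w\le\nu}\Big(w^{\theta-1}\sum_{v<w}v^{-\theta}\pi_v^{3/4}\Big)^2 .
\]
The first sum is $O(\Lambda)$ by Lemma \ref{onev}. By Cauchy--Schwarz, the $w$th term of the second is at most $Cw^{\theta-3/2}\sum_{v<w}v^{1/2-\theta}\pi_v^{3/2}$. As $\theta<1/2$, summing over $w$ gives $O(\Lambda)$.
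\end{proof}

\begin{lemma}\label{mean}
There is a function $\mathcal E\ge0$ of $\s$, with $\E^*\mathcal E=O(\sqrt\Lambda+\sqrt n\,x_A)$, such that for large $n$,
\[
\lambda'=\lambda-\int_0^{v_0-1}g_A(\t_x)\,dx+O(\mathcal E+1/v_0).
\]
\end{lemma}
\begin{proof}
By \eqref{one1} and Cauchy--Schwarz, $\lambda'=\sum_{v_0\le v\le\nu}g_A(W_v,M_v)+O(\sqrt\Lambda+1/v_0)$.

Regard \eqref{pgf} as a function $\Phi=1-q+q\Psi$ of $q=M/W$ and $W$, where $\Psi=1/(1+zW)$. Then
\[
q\,\partial_q\Phi^m=m(\Phi^m-\Phi^{m-1}),\qquad W\partial_W\Phi^m=m(\Phi^m-\Phi^{m-1})\Psi .
\]
Since $\Psi$ is the generating function of $G(W,W)$, the derivatives of $g_A$ with respect to $\ln q$ and $\ln W$ are at most $m\pi(W)$ in absolute value. Interpolating linearly in these coordinates and using Lemmas \ref{const} and \ref{par}, we get
\begin{equation}\label{lip}
g_A(W_v,M_v)=g_A(\t_x)+O(\e_v\pi_v),\qquad v-1\le x\le v,
\end{equation}
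unless $v\in J$ or $\nu/\g\in[v-1,v]$. There are $O(\nu\e_\nu)$ such exceptions, and by \eqref{pisum} each has error $O(\sqrt{\Lambda/n})$. Finally, $\int_0^\nu g_A(\t_x)dx=\nu x_A/p=\lambda(1+O(\e_\nu))$. So we may take
\[
\mathcal E=\sqrt\Lambda+\sum_{v\le n}\e_v\pi_v+\e_{\lceil n/2\rceil}(\sqrt{n\Lambda}+\lambda).
\]
Its mean is bounded by Lemma \ref{env} and \eqref{pisum}.
\end{proof}

We can now prove (i) and (ii). With probability $1-O(1/v_0)$ all vertices $v\ge v_0$ are tame, and then $X_A(n)-X'$ counts only vertices below $v_0$. Part (i) follows from the three lemmas and the inequalities of Chebyshev and Markov, on taking first $K$ and then $v_0$ large.

Let $A$ be sparse. We claim that for each fixed $v$,
\begin{equation}\label{old}
\PP(d(n,v)\in A)\to0 .
\end{equation}
By Lemma \ref{comp} (ii) and \eqref{mom}, we may pass to the branching process from a large fixed $u$ at a cost of $O(u^{2\theta-1})$. There $d(n,v)$ is a sum of at most $2mu$ modified geometric variables. If $\a\le1$, each is nonzero with probability at most $M_u/W_u\to0$. If $\a>1$, their sum lies in $A$ with probability $O_u(\sum_{k\in A}1/k)\to0$, by \eqref{local}. This proves \eqref{old}. The same two bounds show that the integral in Lemma \ref{mean} tends to $0$.

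Since $\Lambda=o(\lambda)$ and $x_A\to0$, we have $\mathcal E=o(\sqrt\lambda)$ outside a set of $\s$ of probability $o(1)$. For the remaining $K$-regular $\s$,
\[
\dtv(\Po(\lambda'),\Po(\lambda))\le\frac{|\lambda'-\lambda|}{\max\{1,\sqrt\lambda\}}=O(1/v_0)+o(1).
\]
In particular $\lambda=O(\max\{1,\lambda'\})$, so the total variation bound in Lemma \ref{stein} is $o(1)$. Thus $\dtv(X_A(n),\Po(\lambda))=O(1/v_0)+o(1)$ given $\s$. Average over $\s$, and let $n$, $v_0$ and $K$ tend to infinity in this order. This proves (ii).

For the last assertion of the theorem, sufficiency follows from (i). If $nx_k$ is bounded along a subsequence, then $k\to\infty$ along it, and by (ii) $\PP(X_k(n)=0)$ stays away from $0$.\qed

\subsection{Proof of Theorem \ref{main} (iii)}

Fix $k$, and write $\bb(x)=\a/(Lx)$ and $\mm(x)=M(\log_\g(1/x))$ for $0<x\le1$. The attachment choices and $\s$ both contribute to the variance, and we treat them separately. Part (iii) follows from the two claims below by conditioning on $\s$ in the characteristic function.

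\medskip
\textbf{Claim A:} \emph{For each $K$-regular $\s$, $(X_k(n)-\E X_k(n))/\sqrt n$ converges to a centred normal law whose variance is positive and does not depend on $\s$ or $K$.}

\textbf{Proof of claim A:} Reveal the vertices of the free half-edges one at a time, in order of label, and consider the Doob martingale of $X_k(n)$. Let $h$ have label $w$. By \eqref{bin}, the future of a vertex depends on the past only through its own half-edges. For $v$ with $D_v(w)>0$, let $\psi(v)\in[-1,1]$ be the conditional probability of $d(n,v)=k$ if $h$ goes to $v$, minus that probability if it does not. If $h$ goes to $V$, the martingale increment is $\psi(V)$ minus its conditional mean. It is bounded by $2$, and its conditional variance is $S_2-S_1^2$, where
\[
S_j=\frac{b_w}m\sum_{v<w}D_v(w)\psi(v)^j,\qquad S_0=1 .
\]

Suppose that $w/\nu\to x\in(0,1)\setminus\{1/\g\}$ and $v/\nu\to y\in(0,x)$. By Lemma \ref{comp} (ii), $\xi_v$ is within $O(1/n)$ of the branching process from $v$. Divide all labels by $\nu$. By \eqref{reg}, the children of a half-edge at position $y'$ converge to a Poisson process of intensity $\bb$ on $(y',\g y')$. So the labels at $v$ converge in law to the birth times of the branching process with this offspring rule and $m$ ancestors at $y$. That process has finitely many births before time $1$.

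With probability $1-o(1)$, no other free half-edge with label $w$ goes to $v$. Lemma \ref{comp} (ii) with $u=w$ then shows that
\[
\psi(v)-\big(\PP(Z+Z'=k)-\PP(Z=k)\big)\to0\quad\text{in probability}.
\]
Here $Z$ is a sum of independent $G(W_w,M_{i,w})$ variables, one for each half-edge at $v$ with label $i<w$, and $Z'\sim G(W_w,M_w)$ is independent of $Z$. By \eqref{rec} and Lemma \ref{par}, these parameters have limits not depending on $\s$ whenever $i/\nu$ has a limit other than $1/\g$. Hence $(D_v(w),\psi(v))$ converges in law to a pair $(D_{x,y},\psi_{x,y})$ not depending on $\s$.

By \eqref{mom}, the vertices $v\le\delta\nu$ contribute $O_x(\delta^{1-\theta})$ to $\E|S_j|$, and the other summands $D_v(w)\psi(v)^j$ are bounded in $L^4$. For $\delta\nu<v<v'<w$, Lemma \ref{comp} (ii) with $u=v'$ shows that $(\xi_v,\xi_{v'})$ is within $O_\delta(1/n)$ of an independent pair. So the covariances of these summands are uniformly $o(1)$. It follows that
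\[
S_j\to\mu_j(x)=\frac{\bb(x)}m\int_0^x\E[D_{x,y}\psi_{x,y}^j]\,dy\quad\text{in probability}.
\]
By bounded convergence, the sum of the conditional variances divided by $n$ converges in $L^1$ to $pm\int_0^1(\mu_2-\mu_1^2)\,dx$. Since the increments are bounded, the martingale central limit theorem \cite[Corollary 3.1]{hh} applies.

It remains to show that this variance is positive. As $\mu_0=1$, the $\mu_j(x)$ are the moments of a probability law. Let $1/\g<x<1$ and $x/\g<y<1/\g$. Then $D_{x,y}\ge m$, $Z'\ge1$, and each birth in $(1/\g,x)$ contributes at least $1$ to $Z$. With positive probability there are exactly $k$ such births, and then $\psi_{x,y}=-\PP(Z=k)<0$. With positive probability there are more, and then $\psi_{x,y}=0$. So $\mu_2(x)>\mu_1(x)^2$. \textbf{End of proof of claim A.}

\medskip
\textbf{Claim B:} \emph{As a function of the random sequence $\s$, $(\E X_k(n)-nx_k)/\sqrt n$ converges to a centred normal law, possibly degenerate.}

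\textbf{Proof of claim B:} Let $B_n(x)=(a_{\lceil x\nu\rceil}-x\nu/\g)/\sqrt\nu$ for $0<x\le2$. By Donsker's theorem and $\nu/n\to p$, $B_n$ converges in law to a multiple $B$ of Brownian motion. Conditioning on $\overline{\mathcal D}$ does not change this, since that event can be approximated by events depending on finitely many steps. By Lemma \ref{env} and a sum over dyadic ranges,
\[
K_n=\e_1+\max_{w\le n}\e_ww^{3/4}n^{-1/4}
\]
is tight. Using Skorokhod's representation along subsequences, we may assume that $K_n$ is bounded and that $B_n\to B$ uniformly. Then $\sqrt\nu\,\e_{\lceil x\nu\rceil}=O(x^{-3/4})$ for $x\le1$.

Let $u=\lceil x\nu\rceil$. Up to $o(\nu^{-1/2})$, locally uniformly in $x\in(0,1]$, we have
\[
\nu b_u=\bb(x)+\frac{2\bb(x)^2B(x)}{\sqrt\nu},\qquad \frac a\nu=\frac1\g+\frac{B(1)}{\sqrt\nu},\qquad
\frac{\max\{w:a_w\le u\}}\nu=\g x-\frac{\g B(\g x)}{\sqrt\nu},
\]
the last for $x\le1/\g$. Put $U_n(x)=\sqrt\nu(M_u-\overline M_u)$. By Lemma \ref{par}, $U_n$ is uniformly bounded on compact subsets of $(0,1]$. Insert the three expansions in \eqref{rec} and subtract \eqref{MW}. For $x\notin\{\g^{-1},\g^{-2}\}$ we obtain
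\[
U_n(x)=\int_x^{\min\{\g x,1\}}(\bb U_n+2\bb^2\mm B)-\one_{x<1/\g}\,\g\,(\bb\mm B)(\g x)-\one_{\g^{-2}<x<\g^{-1}}\,\bb(1/\g)B(1)+o(1).
\]
The second term comes from the upper end of the sum, and the third from $J$. The error is uniformly bounded on compact subsets of $(0,1]$. On each $[\delta,1]$ this is a Volterra equation with bounded kernel. Its Neumann series shows that $U_n\to U$ almost everywhere, where $U$ solves the equation without the error term. The restriction of $U$ to $[\delta,1]$ is a bounded linear function of $B$. In the same way,
\[
\sqrt\nu(W_u-W(\t_u))\to V(x)=\int_x^1(\bb U+2\bb^2\mm B)-\one_{x<1/\g}\,\bb(1/\g)B(1).
\]

By Lemma \ref{comp} (ii), $\E X_k(n)=\sum_{\nu_H<v\le\nu}g_k(W_v,M_v)+O(\ln n)$. Also
\[
\sum_{v\le\nu}g_k(\t_v)=\frac{\nu x_k}p+O(\ln n)=nx_k-x_kB(1)\sqrt\nu+o(\sqrt n).
\]
Consider the difference of these two sums. The labels in $J$ contribute
\[
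-\big(g_k(W(1),W(1))-g_k(W(1),W(1)-1)\big)B(1)\sqrt\nu+o(\sqrt n).
\]
For the other labels we expand the smooth function $g_k(W,M)$ to first order. By \eqref{lip}, the differences multiplied by $\sqrt\nu$ are dominated by $Cx^{-3/4}$. Hence, for a constant $c_k$,
\[
\frac{\E X_k(n)-nx_k}{\sqrt\nu}\to c_kB(1)+\int_0^1\big(V\,\partial_Wg_k+U\,\partial_Mg_k\big)\,dx,
\]
with the derivatives taken at $\t=\log_\g(1/x)$. The right side is an almost sure limit of bounded linear functionals of $B$, so it is centred normal. \textbf{End of proof of claim B.}\qed

\section{The maximum degree}\label{maxsec}

We prove Theorem \ref{max}. First let $p\le p_0$. For $k\to\infty$ the set $A=\{k,k+1,\dots\}$ is sparse, so Theorem \ref{main} (ii) shows that $\Delta_n<k$ with probability $e^{-nx_A}+o(1)$. Summing Theorem \ref{tail} gives
\[
x_A\sim\frac{c_*\a^kk^{-\eta-1}}{1-\a}\quad(p<p_0),\qquad x_A\sim c_*\sqrt{2/L}\;k^{-1/4}e^{-\sqrt{2Lk}}\quad(p=p_0).
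\]
This yields (i) and (ii). For bounded $k$, both sides of (i) tend to $0$. The proof of \eqref{old} shows that $\PP(d(n,v)>0)\to0$ for fixed $v$. Degree zero is absorbing, so $v$ almost surely becomes isolated.

Now let $p>p_0$, so that $\beta=1/\eta$, and fix a $K$-regular $\s$. The rest of the theorem follows from three claims.

\medskip
\textbf{Claim 1:} \emph{Almost surely $d(n,v)/n^\beta$ has a finite limit $Z_v$ for each $v$, and $\sup_nd(n,v)/n^\beta\to0$ as $v\to\infty$.}

By Lemmas \ref{par} and \ref{comp} (i) and Borel--Cantelli, almost surely
\begin{equation}\label{crude}
d(n,v)\le(n/v)^\beta\ln^2n\quad\text{for all large $n$ and all $v\le\nu_n$}.
\end{equation}
Let $u=u_j=2^{2^j}$, $v\le u$ and $D=D_v(u+1)$, and consider the times $n$ with $u^2\le\nu\le u^4$. For $i\le u$, the sum defining $M_{i,u}$ involves only labels $w\asymp u$. For these, Lemmas \ref{const} and \ref{par} give $M_w=\kappa(\nu/w)^\beta(1+O(u^{-c}))$. Thus
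\[
\E[d(n,v)\mid\F_u]=\nu^\beta Y(1+O(u^{-c})),
\]
where $Y=O(Du^{-\beta})$ does not depend on $n$.

A modified geometric variable $Z$ of scale $W$ has $\E e^{Z/2W}\le2$, and so $\E e^{t(Z-\E Z)}\le e^{Ct^2W^2}$ for $|t|\le1/(4W)$. For $D\ge1$, apply Lemma \ref{comp} (i) with $\ln s=\pm1/(4W_u\sqrt D)$. It shows that $d(n,v)$ is within $W_u\sqrt D\ln^2u$ of its conditional mean, except with probability $O(e^{-(\ln^2u)/4})$. There are $O(u^5)$ pairs $(n,v)$, and $D=O(u^\beta\ln^2u)$ by \eqref{crude}. So almost surely, for all large $j$ and all $v\le u_j$, the ratio $d(n,v)/\nu^\beta$ varies by $O(u_j^{-c})$ over $u_{j+1}\le\nu\le u_{j+2}$.

Consecutive ranges overlap and the errors are summable, which proves convergence. If $u_{j-1}<v\le u_j$, then \eqref{crude} bounds the ratio by $O(v^{-\beta}\ln^2v)$ while $\nu\le u_{j+1}\le v^4$. Afterwards it changes by $O(u_j^{-c})$. This proves the claim.

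\medskip
\textbf{Claim 2:} \emph{Almost surely some $Z_v$ is positive.}

For large $v$ we have $\E d(n,v)=mM_v\asymp(n/v)^\beta$ and $\|d(n,v)\|_2=O((n/v)^\beta)$. The Paley--Zygmund inequality gives $\PP(Z_v>0)\ge c$. By \eqref{bin}, $Z_v$ is independent of $\F_v$. So the event in the claim has conditional probability at least $c$ given each $\F_v$, and L\'evy's zero--one law applies.

\medskip
\textbf{Claim 3:} \emph{If $v\ne v'$, then $\PP(Z_v=Z_{v'}>0)=0$.}

A sum of independent modified geometric variables of scale $W_u$ takes any given positive value with probability at most $1/W_u$, as one sees by conditioning on which summands vanish. For large fixed $u$ we have $W_u\asymp(n/u)^\beta$, so Lemma \ref{comp} (ii) gives
\[
\limsup_{n\to\infty}\PP\big(d(n,v)>0,\ |d(n,v)-d(n,v')|\le\delta n^\beta\big)=O(u^{2\theta-1}+\delta u^\beta).
\]
Apply Fatou's lemma, and let $\delta\to0$ and then $u\to\infty$.

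\medskip
By the three claims, $\Delta_n/n^\beta\to\max_vZ_v\in(0,\infty)$. This maximum is attained at exactly one vertex, which has strictly the largest degree for all large $n$. Almost every $\s\in\overline{\mathcal D}$ is $K$-regular for some $K$, so the proof is complete.\qed

\section{Concluding remarks}

We have kept the initial graph fixed and made the $m$ choices with replacement. For fixed degrees, \cite{joh} also allows an initial graph on $o(n^{1/2})$ vertices and choices without replacement. The variances $s_k^2$ are determined by the integrals in Claims A and B, but we have no closed form for them, nor for the law of the limit in Theorem \ref{max} (iii). It would be interesting to let $p\to p_0$ with $n$ and see how the three laws for the maximum degree join up.

\appendix

\section{Proof of Lemma \ref{const}}\label{appA}

Let $f(\t)=e^{-\rho\t}M(\t)$. On $[0,1)$ we have $M(\t)=e^{\a\t}$. For $\t\ge1$,
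\[
f(\t)=\int_0^1f(\t-x)\,\a e^{-\rho x}\,dx
\]
is an average of earlier values. So after any unit interval in $[0,\infty)$, $f$ stays between its infimum and supremum on that interval. In particular $f\asymp1$.

The threefold convolution of the density $\a e^{-\rho x}\one_{[0,1]}(x)$ is bounded below on $[1/2,5/2]$. For $\t\ge1$, the values of $f$ on $[\t+5/2,\t+7/2]$ are therefore averages of values on $[\t-1,\infty)$ with respect to densities that are all at least $c$ on $[\t+1,\t+2]$. Hence the oscillation of $f$ on $[\t,\infty)$ shrinks by a fixed factor when $\t$ increases by $4$, and $f$ converges exponentially fast. By the key renewal theorem its limit is
\[
\frac{\int_0^1e^{-\rho x}dx}{\a\int_0^1xe^{-\rho x}dx}=\kappa .
\]
The Lipschitz bounds follow from $W'=\a M\le\a W$ and $M'(\t)=\a(M(\t)-M(\t-1))=O(M(\t))$, which hold away from the integers.

For $\a>1$, integrate $W'=\a M$. For the other cases, integrating $W'(\t)=\a(W(\t)-W(\t-1))$ gives
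\[
W(\t)=1+\a\int_{\t-1}^\t W(x)\,dx .
\]
If $\a<1$, then $W$ converges, and this identity shows that its limit is $1/(1-\a)$. Now integrate $W'$ over $[\t,\infty)$. If $\a=1$, then $W(\t)=2\t+w_0+o(1)$ for some $w_0$. By the identity, $\int_0^1(1-x)W(\t-x)\,dx$ has derivative $1$. It vanishes at $0$, so it equals $\t$. Letting $\t\to\infty$ gives $w_0/2-1/3=0$.\qed

\section{Proof of Lemma \ref{par}}\label{appB}

Recall that $\e_u\le Ku^{-1/4}$, and take $u_0$ large. By \eqref{reg}, $\t_u\le2$ if $u\ge a$, and $\t_u\ge1/2$ if $u<a$. Since $\overline M_u=\one_{u\ge a}+\a\int_{\t_u-1}^{\t_u}M$, Lemma \ref{const} gives $\overline M_u\asymp(\nu/u)^\beta$.

The set $N(u)=\{w:u<w\le\nu,\ a_w\le u\}$ consists of the integers from $u+1$ to $\min\{\g u,\nu\}+O(u\e_u)$. It meets $J$ only if $u\asymp\nu$, and then in $O(u\e_u)$ labels. Comparing a sum with an integral, and using \eqref{reg} and Lemma \ref{const}, we obtain
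\begin{equation}\label{approx}
\one_{u\ge a}+\sum_{w\in N(u)}b_w\overline M_w=(1+O(\e_u))\overline M_u .
\end{equation}
Let $r_u=|M_u/\overline M_u-1|$ and $\omega_w=b_w\overline M_w/\overline M_u$. By \eqref{rec} and \eqref{approx},
\[
r_u\le C\e_u+\sum_{w\in N(u)}\omega_wr_w .
\]
We claim that $\sum_{w\in N(u)}\omega_w(u/w)^{1/4}\le1-c$. If $u\ge a$, this follows from \eqref{approx} because $1/\overline M_u$ is bounded below. If $u<a$, it follows because the labels in $[\g^{1/4}u,\g^{1/2}u]$ lie in $N(u)$ and their total weight is bounded below.

Since $\e_w\le(u/w)^{1/4}\e_u$ for $w>u$, downward induction on $u$ now gives $r_u\le(C/c)\e_u$. Inserting this in the definition of $W_u$ and again comparing with an integral gives
\[
W_u=(1+O(\e_u))\Big(1+\a\int_0^{\t_u}M\Big)=(1+O(\e_u))W(\t_u).
\]
The final bounds follow from Lemma \ref{const} when $u\ge u_0$. They extend to smaller $u$ because $W_{u-1}=W_u+b_uM_u\le\frac32W_u$ and $W_\nu=1$.\qed

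\end{document}
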